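\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\NN}{\mathbf N}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\dist}{\operatorname{dist}}

\title{Semi-algebraic fibrations over $p$-adic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterise the proper semi-algebraic maps over a $p$-adic field
which are locally trivial. In contrast with the real case, a family
remains a product across its singular fibres as long as its regular
points are dense in each of them. We also classify $p$-adic Nash
manifolds, and construct triangulations whose simplexes form a regular
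stratification.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $K$ be a finite extension of $\QQ_p$, with valuation ring $R$ and a
residue field of $q$ elements. Two classical theorems say that spaces
over $K$ have few invariants. Serre \cite{Se} proved that a non-empty
compact analytic manifold of dimension $d\geq1$ is isomorphic to the
disjoint union $nR^d$ of $n$ balls, for a unique $n$ between $1$ and
$q-1$. Cluckers \cite{Cl} proved that infinite semi-algebraic sets of
equal dimension are in semi-algebraic bijection. The maps in the first
theorem need not be semi-algebraic, and those in the second need not be
continuous.

Darni\`ere \cite{D1} brought continuity into the subject with his
triangulation theorem. He pointed out that homeomorphisms between
$p$-adic simplexes are hard to construct, and that this stands in the
way of an analogue of Hardt's triviality theorem \cite{Har}. He also
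asked for triangulations which are stratifications (Problem~3 of
\cite{D1}). The related paper \cite{D2} classifies sets up to the weaker
``pre-algebraic'' homeomorphisms. Regular stratifications were
constructed in \cite{CCL}, and those of \cite{Hal} give, for large $p$,
local trivialisations along the strata.

Over the reals, Hardt's theorem trivialises a map after a nowhere dense
part of the base has been removed. Thom's isotopy lemma \cite{Th} and
the Nash triviality theorem \cite{CS} also keep away from the values at
which the fibre degenerates. They have to, because the topology usually
changes there. We show that over $K$ it usually does not.

All sets and maps below are semi-algebraic. A continuous map $X\to Y$ is
a \emph{submersion} of relative dimension $d$ if $X$ is covered by
finitely many open sets homeomorphic over $Y$ to open subsets of
$Y\times K^d$. Smooth morphisms of varieties give examples. The base $Y$
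is arbitrary.

\begin{theorem*}[Triviality]
Let $f:X\to Y$ be proper and surjective. Assume that $f$ is a submersion
of relative dimension $d\geq1$ on some open set which is dense in every
fibre. Then $X$ is homeomorphic over $Y$ to $Y\times R^d$.
\end{theorem*}

For instance the projective conics $xy=tz^2$ form a trivial bundle over
the whole $t$-line, including $t=0$. So do the cubics $y^2z=x^3+tz^3$.
A proper Nash Morse function in at least five variables is a trivial
bundle over its image. Here ``Nash'' means semi-algebraic and analytic.
For functions on manifolds we obtain the bifurcation set exactly.

\begin{theorem*}[Bifurcation]
A proper Nash function $f$ on a Nash manifold of dimension at least $2$
is trivial over a neighbourhood of $y$ if and only if the regular points
of $f$ are dense in $f^{-1}(y)$.
\end{theorem*}

For arbitrary proper maps the answer is a version of Thom's lemma with
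no Whitney condition, in which the strata may be singular.

\begin{theorem*}[Isotopy]
A proper map $f:X\to Y$ is trivial over the members of a finite open
cover of $Y$ if and only if $X$ has a finite partition each of whose
members $S$ has the following properties.
\begin{enumerate}
\item The closure $\overline S$ in $X$ is a union of members, and $S$ is
dense in every fibre of $\overline S$.
\item The map $f$ is a submersion on an open subset of $S$ which is
dense in every fibre of $S$.
\end{enumerate}
The trivialisations can be chosen to respect any such partition.
\end{theorem*}

These results rest on a classification of submersions which holds in the
Nash category (Theorem~\ref{th:fib}). In particular a Nash submersion
with no compact fibre is globally a product, with no condition at
infinity. Over a point this combines the theorems of Serre and Cluckers.

\begin{theorem*}[Nash Classification]
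Up to Nash diffeomorphism there are exactly $q$ non-empty Nash manifolds
of each dimension $d\geq1$, namely $K^d$ and $nR^d$ for
$1\leq n\leq q-1$.
\end{theorem*}

Our last application answers Problem~3 of \cite{D1} over $p$-adic
fields.

\begin{theorem*}[Stratified Triangulation]
Every semi-algebraic set has a triangulation which is a Nash
diffeomorphism on each simplex, and for which the images of the
simplexes form a stratification satisfying the conditions of Verdier and
Whitney.
\end{theorem*}

Section~\ref{se:pre} fixes the notation and ends with three theorems,
from which all of the above are derived in Section~\ref{se:app}. The
rest of the paper proves these three theorems. In Section~\ref{se:etale}
we show that critical points can be removed from any map by an
arbitrarily small perturbation. This lets us cut one manifold into
clopen pieces of another, and leads in Section~\ref{se:fib} to the
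classification of submersions. Sections~\ref{se:tube} and~\ref{se:ext}
apply that classification to the punctured neighbourhoods of a singular
locus.

\begin{remark}
Three ideas are borrowed. The doubling of $R\setminus\{0\}$ by power
maps (Lemma~\ref{le:double}) comes from \cite{Cl}. Deducing isomorphisms
from the vanishing of a Grothendieck group is familiar from operator
algebras \cite{Cu}. Theorem~\ref{th:ext} is a fibred semi-algebraic
version of the theorem of Knaster and Reichbach on Cantor sets
\cite{KR}.
\end{remark}

Unlike \cite{D1}, we do not treat general $p$-adically closed fields,
and our triangulations are not claimed to make given functions monomial.
We also leave two questions open.

\begin{problem}
Describe the bifurcation set of a non-proper polynomial function on
$K^m$.
\end{problem}

\begin{problem}
When the strata in the Isotopy Theorem are Nash submersions, decide when
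the trivialisation can be made Nash on each of them.
\end{problem}

\section{Prerequisites and notation}\label{se:pre}

We fix a uniformiser $\pi$, normalise the valuation by $v(\pi)=1$, and
put $R^*=R\setminus\{0\}$. The norm on $K^m$ is the maximum norm. We let
$\dist(x,A)$ be the minimum of $1$ and the distance from $x$ to $A$, so
that $\dist(x,\emptyset)=1$. If $\|x'-x\|<\dist(x,A)$ then
$\dist(x',A)=\dist(x,A)$. The words ``set'' and ``map'' always mean
semi-algebraic ones, and partitions are finite. Conditions on norms and
valuations are semi-algebraic when their pullbacks to $K$ are.

A map on an open subset of $K^m$ is {\bf Nash} if it is locally
analytic. A map on an arbitrary set is Nash if it extends to a Nash map
on an open neighbourhood. A {\bf Nash manifold} is a semi-algebraic
analytic submanifold of some $K^m$, of constant dimension. The map equal
to $1+\pi x$ on $R$ and to $1/x$ elsewhere identifies $K$ with an open
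subset of $R$. So any set can be assumed to lie in some $R^m$.

\subsection{Semi-algebraic sets}

Semi-algebraic sets are closed under first order definitions \cite{Ma}
and have Skolem functions \cite{vdD}. We use their dimension theory
\cite{SvdD} freely. In particular
$\dim(\overline A\setminus A)<\dim A$ for $A\neq\emptyset$, dimension is
additive in families, and finite fibres have bounded cardinality. The
domain of any map has a partition into Nash manifolds on each of which
the map is Nash \cite{SvdD}.

For integers $N,M\geq1$ consider the semi-algebraic set
\[
 Q^+_{N,M}=\bigcup_{n\geq0}\pi^{Nn}(1+\pi^MR).
\]
We say that $c\in R^k$ {\bf $M$-prepares} $A\subseteq R$ if, for all
$x,x'\in R$,
\[
 |x'-x|\leq|\pi|^M\min_i|x-c_i|\ \Longrightarrow\ (x\in A\iff x'\in A).
\]
We need three standard consequences of Denef's cell decomposition
\cite{De}. In each of them the integers $k,M,N$ do not depend on $y$.
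\begin{description}
\item[(C1)] If $A\subseteq Y\times R$, every fibre $A_y$ is $M$-prepared
by a $k$-tuple.
\item[(C2)] Given a partition of $Y\times R^*$, for every $y$ some
member contains a set $\{y\}\times\beta Q^+_{N,M}$ with $\beta\in R^*$.
\item[(C3)] If $\Theta\subseteq Y\times\NN$, every $\Theta_y$ meets each
class modulo $N$ in a union of at most $k$ intervals of that class.
\end{description}

We also use two results of \cite{D1}. The {\bf Retraction Theorem} says
that a set retracts continuously onto each of its non-empty closed
subsets. The {\bf Splitting Theorem} concerns a locally closed set $A$
without isolated points. If $\overline A\setminus A$ is the union of
closed sets $F_1,\dots,F_s$, then $A$ has a partition into clopen
subsets $A_i$ with $\overline{A_i}\setminus A_i=F_i$.

\subsection{Clopen partitions}

\begin{lemma}\label{le:clopen}
Every finite open cover $(U_i)$ of a set $X$ is refined by a clopen
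partition. In particular, between a closed subset and an open subset
containing it there is a clopen subset.
\end{lemma}

\begin{proof}
For $x\in X$ let $B_x$ be the largest ball of radius at most $1$ around
$x$ whose trace on $X$ lies in some $U_i$. Let $i(x)$ be the least such
index. Both $B_x$ and $i(x)$ are constant on $X\cap B_x$. Take the level
sets of $i$.
\end{proof}

Applied to the neighbourhoods on which they are defined, the lemma also
shows that Nash maps can be glued along a clopen partition.

\begin{lemma}\label{le:select}
If $O$ is open in $X\times K^k$ and all its fibres over $X$ are
non-empty, then $O$ contains the graph of a Nash map on $X$.
\end{lemma}

\begin{proof}
Take a Skolem function, and partition $X$ into pieces on which it is
Nash. Extend each restriction to a neighbourhood. The points where the
graph of the extension lies in $O$ form an open subset of $X$ containing
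the piece. Apply Lemma~\ref{le:clopen} to these open sets and glue.
\end{proof}

In particular every locally constant function $X\to|K^\times|$ is the
norm of a Nash function.

\begin{lemma}\label{le:inj}
A continuous, locally injective map $\varphi$ on $X$ is injective on
each member of some clopen partition of $X$.
\end{lemma}

\begin{proof}
The fibres are discrete, hence finite. Skolem functions and piecewise
continuity give a partition of $X$ into sets $S$ on which $\varphi$ is
an embedding. By Lemma~\ref{le:clopen} it suffices to show that
$\varphi$ is injective on a neighbourhood of $S$.

For $s\in S$ let $B_s$ be the largest ball of radius at most $1$ around
$s$ such that $\varphi$ is injective on $X\cap B_s$. Two of these balls
are equal or disjoint. Let $C_s$ be the largest ball of radius at most
$1$ around $\varphi(s)$ with $S\cap\varphi^{-1}(C_s)\subseteq B_s$. Put
$N_s=B_s\cap\varphi^{-1}(C_s)$. Suppose that $x\in N_s$ and
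$x'\in N_{s'}$ have the same image. We may assume $C_{s'}\subseteq C_s$.
Then $s'\in B_s$, so $B_s=B_{s'}$ and $x=x'$. Thus $\varphi$ is
injective on $\bigcup_sN_s$.
\end{proof}

\subsection{Submersions}

A set {\bf over $Y$} is a set $X$ with a continuous map $f:X\to Y$. Its
fibres are denoted $X_y$. A subset $W$ is {\bf fibrewise dense} if every
$W_y$ is dense in $X_y$. The map $f$ is {\bf trivial} if $X$ is
homeomorphic over $Y$ to a product $Y\times F$. It is {\bf proper} if
compact sets have compact preimages. For $X\subseteq R^m$ this means
that the graph of $f$ is closed in $R^m\times Y$. We call $f$
{\bf locally proper} if this graph is locally closed. The restriction of
a proper map to a locally closed subset is locally proper.

Submersions were defined in the introduction. We speak of a {\bf Nash
submersion} if the charts are Nash isomorphisms. By
Lemma~\ref{le:clopen}, the source of a submersion is itself homeomorphic
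over $Y$ to an open subset of $Y\times R^d$, and Nash isomorphic to one
in the Nash case.

By Lemma~\ref{le:inj}, a Nash manifold is a finite disjoint union of
clopen graphs of Nash maps. So the analytic maps on it are Nash in our
sense. The same lemma and the inverse function theorem show that a Nash
map between Nash manifolds with surjective differential is a Nash
submersion. They also show that a smooth morphism of varieties, of
constant relative dimension, induces a submersion on $K$-points.

Here are the three theorems on which the paper is built.

\begin{theorem}[Fibration]\label{th:fib}
Let $f:W\to Y$ be a Nash submersion of relative dimension $d\geq1$.
\begin{enumerate}
\item If no fibre is compact (or empty), $W$ is Nash isomorphic over $Y$
to $Y\times K^d$.
\item If $f$ is proper and surjective, $Y$ is the disjoint union of
clopen sets $Y_1,\dots,Y_{q-1}$ such that $f^{-1}(Y_n)$ is Nash
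isomorphic over $Y_n$ to $Y_n\times nR^d$.
\end{enumerate}
If $f$ is only a submersion, $W$ is homeomorphic over $Y$ to
$Y\times K^d$ in the first case and to $Y\times R^d$ in the second.
\end{theorem}

\begin{theorem}[Removal of singularities]\label{th:rem}
A locally proper map which is a submersion on a fibrewise dense open set
is a submersion.
\end{theorem}

\begin{theorem}[Extension]\label{th:ext}
Let $X$ and $X'$ be proper and surjective over $Y$. Let $Z\subseteq X$
and $Z'\subseteq X'$ be closed. Assume that their complements are
fibrewise dense, and are submersions over $Y$ of the same relative
dimension $d\geq1$. Then every homeomorphism $h:Z\to Z'$ over $Y$
extends to a homeomorphism $X\to X'$ over $Y$.

If $Y$ is a point, $Z\neq\emptyset$, and both complements are Nash
manifolds, the extension can be chosen to be a Nash diffeomorphism
between them.
\end{theorem}

\section{Applications}\label{se:app}

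In this section we admit Theorems~\ref{th:fib} to~\ref{th:ext}. Nothing
proved here is used later.

The Nash Classification Theorem is Theorem~\ref{th:fib} over a point,
together with Serre's theorem, which distinguishes the compact models.
The Triviality Theorem follows from Theorem~\ref{th:rem} and the last
assertion of Theorem~\ref{th:fib}.

\begin{proof}[Proof of the Isotopy Theorem]
Suppose that $f$ is trivial over the members of a finite open cover.
Refine the cover to a clopen partition. Over each member, transport a
partition of the fibre into Nash manifolds satisfying the frontier
condition. This gives a partition with properties~1 and~2.

Conversely let $\cS$ be such a partition, and $d_S$ the relative
dimension of $S\in\cS$. If $T\in\cS$ lies in $\overline S\setminus S$,
then $T_y\subseteq\overline{S_y}\setminus S_y$ for all $y$, so
$d_T<d_S$. Hence $\overline T$ misses $S$, and $\overline S\setminus S$
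is closed. Thus $S$ is locally proper over $Y$, and it is a submersion
by Theorem~\ref{th:rem}. Its image $f(S)=f(\overline S)$ is open and
closed. If $d_S=0$ then $S=\overline S$, and the cardinality of $S_y$ is
locally constant. After a clopen partition of $Y$ we may assume that
every $S$ maps onto $Y$ and that these cardinalities are constant.

Fix $y_0\in Y$. We construct compatible homeomorphisms
$\overline S\to Y\times\overline{S_{y_0}}$ over $Y$ by induction on
$d_S$. If $d_S=0$, Lemma~\ref{le:select} gives a section of $S$. Its
image is clopen, so by repeating this we write $S$ as a disjoint union
of copies of $Y$. If $d_S>0$, the homeomorphism is already defined on
$\overline S\setminus S$, and Theorem~\ref{th:ext} extends it. The sets
$\overline S$ form a finite closed cover of $X$, so these maps glue.
\end{proof}

\begin{proof}[Proof of the Bifurcation Theorem]
Let $n$ be the dimension of the manifold. There are finitely many
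critical values, so some neighbourhood $U$ of $y$ contains no critical
value except possibly $y$. If the regular points are dense in
$f^{-1}(y)$, the Isotopy Theorem applies over $U$, with a single
stratum.

Conversely assume that $f$ is trivial near $y$. Then $f$ is open near
$f^{-1}(y)$. This fibre is homeomorphic to a regular one, so it has
dimension $n-1$ at each of its points. Suppose that a non-empty open
subset of it consists of critical points. Near one of these points the
fibre is a submanifold, say $x_1=0$ in analytic coordinates. Write
$f-y=x_1^mg$, where $g$ does not vanish identically on $x_1=0$. Then
$m\geq2$. Near a point of the fibre where $g\neq0$, the finite values of
$v(f-y)$ are all congruent modulo $m$. So $f$ is not open there, a
contradiction.
\end{proof}

Every quadratic form over $K$ in at least five variables is isotropic.
By the Morse lemma, a non-degenerate critical point in these dimensions
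is therefore a limit of regular points of its fibre. This proves the
assertion on Morse functions made in the introduction.

\begin{example}
In the Triviality Theorem it is not enough to assume that $f$ is open
with homeomorphic fibres. Let $X=\{(y,u,w)\in R^3: w(w-y)=0\}$, over the
$y$-line. The projection is proper and open, and every fibre is
homeomorphic to $R$.

A trivialisation near $0$ would give a family of homeomorphisms
$R=X_0\to X_y$ tending uniformly to the identity. For $y\neq0$ let $A_y$
be the preimage of the sheet $w=0$. For any given radius and all small
$y\neq0$, both $A_y$ and its complement meet every ball of that radius
in $R$. But by (C1) one of them contains a ball of radius $|\pi|^{M+k}$.
\end{example}

We turn to triangulations. A {\bf Nash stratification} of a compact set
is a partition into Nash manifolds such that the closure of each is a
union of members. For simplexes and simplicial complexes we refer to
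\cite[Section~2]{D1}. The only ones we need are written out in the next
proof.

\begin{theorem}\label{th:triang}
Let $\cS$ be a Nash stratification of a compact set $X$. Then $X$ has a
triangulation which maps each simplex by a Nash diffeomorphism onto a
clopen subset of a member of $\cS$.
\end{theorem}

\begin{proof}
We first cut the strata into clopen pieces, by increasing dimension. A
compact stratum of dimension $d$ is cut into copies of $R^d$, using
Theorem~\ref{th:fib} if $d>0$. For any other stratum $A$, the set
$\overline A\setminus A$ is closed and is the union of pieces
$T_1,\dots,T_s$ already constructed. The Splitting Theorem cuts $A$ into
pieces $A_i$ with $\overline{A_i}\setminus A_i=\overline{T_i}$. The
closure of each piece $A$ is now the union of a chain of pieces
$A_0,\dots,A_r=A$ of strictly increasing dimensions, where $A_0$ is a
ball or a point. Pieces with different roots $A_0$ have disjoint
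closures, so we may assume that there is only one root.

Attach to each piece $A=A_r$ its own block of $\dim A_r-\dim A_{r-1}$
coordinates, or $\dim A_0$ coordinates if $r=0$. List the blocks by
increasing dimension of the pieces. Fix $M\geq1$. Let $\sigma_A$ be the
set of points such that:
\begin{itemize}
\item the coordinates in the block of $A_i$ lie in $Q^+_{1,M}$ and have
a common valuation $n_i$, with $0=n_0\leq n_1\leq\dots\leq n_r$;
\item all other coordinates are $0$.
\end{itemize}
Each valuation is bounded below and above by $0$, by $+\infty$ or by an
earlier valuation, and the faces of $\sigma_A$ form the chain
$\sigma_{A_0},\dots,\sigma_{A_r}$. So the $\sigma_A$ form a closed
simplicial complex of index $M$. Each $\sigma_A$ is open in a coordinate
subspace of dimension $\dim A$.

Choose a Nash diffeomorphism $\sigma_{A_0}\to A_0$. Once a homeomorphism
$\overline{\sigma_{A_{r-1}}}\to\overline{A_{r-1}}$ is given, the second
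part of Theorem~\ref{th:ext} extends it to
$\overline{\sigma_A}\to\overline A$, Nash on $\sigma_A$. These maps glue
to the required triangulation.
\end{proof}

\begin{proof}[Proof of the Stratified Triangulation Theorem]
The conditions of Verdier and Whitney are local and invariant under
analytic diffeomorphisms. So we may assume that the given set $S$ lies
in $R^m$. By \cite[Section~4]{CCL}, $\overline S$ has a Nash
stratification which satisfies them and in which $S$ is a union of
strata. The conditions persist when the strata are cut into open pieces.
Apply Theorem~\ref{th:triang} and keep the simplexes mapped into $S$.
\end{proof}

\section{Approximation by \'etale maps}\label{se:etale}

Let $W$ be open in $Y\times R^d$. We call a map $W\to Y\times K^d$ over
$Y$ {\bf \'etale} if, on each member of some clopen partition of $W$, it
is a Nash isomorphism onto an open set.

\begin{lemma}\label{le:etale}
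Let $g:W\to K^k$ be continuous, with $k\leq d$, and let
$\varepsilon:W\to|K^\times|$ be locally constant. There is a Nash map
$g'$ with $\|g'-g\|\leq\varepsilon$ such that
\[
 (y,x)\mapsto\big(y,\,g'(y,x),\,x_{k+1},\dots,x_d\big)
\]
is \'etale.
\end{lemma}

\begin{proof}
By Lemma~\ref{le:select} we may assume that $g$ is Nash, and choose a
Nash function $\beta$ with $|\beta|=\varepsilon$. Put
$x'=(x_1,\dots,x_k)$. For $a\in R$ and $b\in R^k$ let
\[
 g_{a,b}=g+\beta\cdot(ax'+b).
\]
Then $\|g_{a,b}-g\|\leq\varepsilon$. At a given point of $W$, the
Jacobian determinant of $g_{a,b}$ with respect to $x'$ is a polynomial
of degree at most $k$ in $(a,b)$. It is not the zero polynomial: on the
line $b=-ax'$ it equals $\det(\partial g/\partial x'+a\beta\,\mathrm{Id})$,
with leading term $\beta^ka^k$. So it is non-zero at some point of the
fixed finite grid $\{0,\dots,k\}^{k+1}$.

Hence the open sets $W_{a,b}$ where this determinant does not vanish,
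for $(a,b)$ in the grid, cover $W$. The map of the statement built from
$g_{a,b}$ extends to a local analytic isomorphism on an ambient
neighbourhood of $W_{a,b}$, which preserves $y$. By Lemma~\ref{le:inj}
it is \'etale on $W_{a,b}$. Refine the cover to a clopen partition and
use the corresponding $g_{a,b}$ on each member.
\end{proof}

\section{Fibrations}\label{se:fib}

In this section a {\bf manifold} is an open subset of $Y\times R^d$, and
$\simeq$ denotes Nash isomorphism over $Y$. Disjoint union, written $+$,
makes the isomorphism classes a commutative monoid. We call $W'$ a
{\bf summand} of $W$ if it is isomorphic to a clopen subset of $W$. We
say that $W$ {\bf absorbs} $W'$ if $W+W'\simeq W$. Put
\[
 I=Y\times R^d,\qquad E=Y\times R^{d-1}\times R^*,
\]
and let $E_U$ be the part of $E$ over an open subset $U$ of $Y$.

Proper maps are closed. So if there is a proper \'etale map $W'\to W$,
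then $W'$ has a clopen partition into summands of $W$.

\begin{lemma}\label{le:double}
Over a point, every $Q=Q^+_{N,M}$ satisfies
$Q\simeq Q+R\simeq2Q\simeq R^*$. In particular $E_U\simeq2E_U$.
\end{lemma}

\begin{proof}
The first isomorphism comes from $Q=\pi^NQ\cup(1+\pi^MR)$.

Suppose that $N=1$ and $M>v(p)$. If $v(n)<M$, Hensel's lemma shows that
$x\mapsto x^n$ is a Nash isomorphism from $Q$ onto $Q^+_{n,M+v(n)}$. The
set $Q$ is a disjoint union of $nq^{v(n)}$ multiples of the latter.
Taking $n=p$ gives $Q\simeq aQ$ with $a=pq^{v(p)}$. Taking $n=a+1$,
which is prime to $p$, gives $Q\simeq aQ+Q\simeq2Q$.

In general, for $M'$ large, both $Q$ and $R^*$ are finite disjoint
unions of multiples of $Q^+_{N,M'}\simeq Q^+_{1,M'-v(N)}$. By the first
case they are both isomorphic to this set, and so to their doubles.
\end{proof}

\subsection{Compact fibres}

A subset of $Y\times R$ is {\bf radial} if it is stable under
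multiplication by $1+\pi^MR$ for some $M\geq1$. Given $N$, $M$ and
continuous functions $a\leq b$ from $Y$ to $\NN\cup\{\infty\}$, let
\[
 T(a,b)=\big\{(y,x)\in Y\times Q^+_{N,M}: Na(y)\leq v(x)<Nb(y)\big\}.
\]
This set is clopen in $Y\times R^*$. Over the open set where $a<\infty$,
Lemma~\ref{le:select} gives a Nash function with values in
$\pi^{Na}(1+\pi^MR)$. Division by it identifies $T(a,b)$ with $T(0,b-a)$
there.

\begin{lemma}\label{le:radial}
A radial clopen subset $P$ of $Y\times R^*$ is, for some $N$ and $M$, a
finite disjoint union of constant multiples of sets $T(a,b)$.
\end{lemma}

\begin{proof}
Let $P$ be stable under $1+\pi^MR$. For any $N$, the set $R^*$ is a
finite disjoint union of sets $\lambda Q^+_{N,M}$. By (C3) we can choose
$N$ so that, for each $\lambda$, the set
$\Theta_y=\{n:\lambda\pi^{Nn}\in P_y\}$ is a union of boundedly many
intervals. Let $[a_j(y),b_j(y))$ be its $j$-th maximal interval, with
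$a_j=b_j=\infty$ if there is none. For every $n$ the set
$\Theta_y\cap[0,n]$ is locally constant in $y$. So $a_j$ and $b_j$ are
continuous.
\end{proof}

\begin{lemma}\label{le:proper}
Let $W$ be clopen in $I$. Over each member of some clopen partition of
$Y$ we have $I+W\simeq nI$ for some $n\geq1$.
\end{lemma}

\begin{proof}
Suppose first that $d=1$. As $R$ is compact, $W_y$ is locally constant
in $y$, and it is a union of balls of some radius $\delta_y>0$. If $c$
is a tuple which $M$-prepares $W_y$, so is every tuple within $\delta_y$
of $c$. By (C1) and Lemma~\ref{le:select} there are therefore Nash
functions $c_1,\dots,c_k:Y\to R$, pairwise distinct at every point,
which $M$-prepare every fibre. Split $W$ according to the least $i$ for
which $|x-c_i(y)|$ is minimal. The $i$-th piece is clopen, and becomes
radial after translation by $-c_i$. So we may assume that $W$ is radial.

Choose a Nash function $\beta:Y\to R^*$ such that the ball $\beta(y)R$
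is contained in $W_y$ or disjoint from it. The part of $W$ in these
balls is a copy of $I$ over a clopen subset of $Y$. By
Lemma~\ref{le:radial} the rest is isomorphic to a finite sum of sets
$T(l)=T(0,l)$, with $l:Y\to\NN$ locally constant.

We have $T(l+l')\simeq T(l)+T(l')$ and $T(1)\simeq I$. Let $m$ be the
number of multiples of $Q^+_{N,M}$ which make up $R^*$. Then
\[
 T(ml)\simeq mT(l)\simeq\{(y,x):0\leq v(x)<Nl(y)\}.
\]
The complement of the last set in $I$ is isomorphic to $I$, so $I$
absorbs $T(ml)$. Thus $I+T(l)\simeq(1+j)I$ over the clopen set where $l$
has remainder $j$ modulo $m$. This settles the case $d=1$.

For $d>1$ apply this case over the base $I'=Y\times R^{d-1}$. It gives
$I+W\simeq(I'+W')\times R$, where $W'$ is a finite sum of clopen subsets
of $I'$. Conclude by induction on $d$.
\end{proof}

\subsection{Non-compact fibres}

For a manifold $W$ and $w\in W$ let $\delta(w)=\dist(w,I\setminus W)$.
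This function is locally constant and positive. For $c>0$ the set
$\{\delta\geq c\}$ is closed in $I$.

\begin{lemma}\label{le:absorb}
$E$ absorbs every manifold $W$.
\end{lemma}

\begin{proof}
Replacing $Y$ by $Y\times R^{d-1}$, we may assume that $d=1$. Choose a
Nash function $\beta$ on $W$ with $|\beta|=\delta$. By
Lemma~\ref{le:etale} we can perturb it, without changing its norm, so
that $(y,x)\mapsto(y,\beta(y,x))$ is \'etale. This map $W\to E$ is
proper. So $W$ is a finite sum of summands of $E$. As $E\simeq2E$, every
manifold is a summand of $E$.

It now suffices to show that the class $[W]$ of $W$ in the Grothendieck
group of the monoid is zero. Indeed this means that $W+W'\simeq W'$ for
some manifold $W'$, and $W'$ is a summand of $E$. By
Lemma~\ref{le:double}, for every open $U\subseteq Y$,
\begin{equation}\label{eq:zero}
 [U\times R]=[U\times Q^+_{N,M}]=0.
\end{equation}

We may assume that $W$ is clopen in $E$. Take $M$ and $k$ as in (C1).
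Call $n$ \emph{exceptional} for $y$ if the trace of $W_y$ on the shell
$v(x)=n$ is not stable under $1+\pi^MR$. Such a shell contains a point
of any preparing tuple, so at most $k$ values of $n$ are exceptional.
For fixed $n$ the trace is locally constant in $y$. Hence the $j$-th
exceptional value $n_j(y)$, taken to be $\infty$ if there is none, is a
continuous function of $y$.

Let $W_j$ be the part of $W$ where $v(x)=n_j(y)$. It is clopen in $W$
and lies over the open set $U_j=\{n_j<\infty\}$. Division by a Nash
function of valuation $n_j$ identifies it with a clopen subset of
$U_j\times R$. Lemma~\ref{le:proper} over $U_j$ and (\ref{eq:zero}) give
$[W_j]=0$.

The rest of $W$ is radial. By Lemma~\ref{le:radial} it remains to treat
the sets $T(a,b)$. We have $T(a,b)+T(b,\infty)\simeq T(a,\infty)$, and
the last two sets have class zero by (\ref{eq:zero}).
\end{proof}

\begin{lemma}\label{le:ends}
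A manifold $W$ with no compact fibre absorbs $E$.
\end{lemma}

\begin{proof}
On each fibre of $W$ the function $\delta$ takes arbitrarily small
values. So Lemma~\ref{le:select} gives a Nash map $\sigma:E\to W$ over
$Y$ with
\[
 \delta\big(\sigma(y,u,t)\big)\leq|t|.
\]
This inequality makes $\sigma$ proper. By Lemma~\ref{le:etale} we can
make $\sigma$ \'etale without changing $\delta\circ\sigma$. Hence $E$
has a clopen partition into summands $E^1,\dots,E^s$ of $W$.

Among the open sets $U\subseteq Y$ such that $W$ absorbs $E_U$, choose
one for which $F=Y\setminus U$ has least dimension. By
Lemma~\ref{le:absorb} over $U$, the manifold $W$ absorbs every manifold
lying over $U$. Suppose that $F\neq\emptyset$.

By (C2) there is a set $Q=Q^+_{N,M}$ such that each $y\in F$ admits an
index $j$ and an element $\beta(y)\in R^*$ with
\begin{equation}\label{eq:end}
 \{y\}\times\{0\}\times\beta(y)Q\subseteq E^j.
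\end{equation}
Outside a set of smaller dimension, $F$ is a finite union of relatively
open subsets $S$ on which $j$ is constant and $\beta$ is Nash. Fix one
of them. Extend $\beta$ to a Nash function $V\to R^*$, where $V$ is open
in $Y$ and $V\cap F=S$. Multiplying $\beta$ by a small Nash function
$V\to Q$ preserves (\ref{eq:end}). So we may assume that
$|\beta(y)|\leq\dist(y,Y\setminus V)$. The map
$(y,x)\mapsto(y,\beta(y)x)$ then identifies $V\times Q$ with a clopen
subset of $Y\times R^*$.

Let $A$ be the set of $(y,x)\in V\times Q$ with
$(y,0,\beta(y)x)\in E^j$, and let $B$ be its complement in $V\times Q$.
Both are clopen, and $B$ lies over $U$ by (\ref{eq:end}). For a small
enough Nash function $b:A\to R^*$, the map
\[
 (y,x,u)\mapsto\big(y,\,b(y,x)u,\,\beta(y)x\big)
\]
identifies $A\times R^{d-1}$ with a clopen subset of $E^j$. So
$W\simeq W_1+A\times R^{d-1}$ for some $W_1$. Since $W$ absorbs
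$B\times R^{d-1}$, we get
\[
 W\simeq W_1+(A+B)\times R^{d-1}\simeq W_1+E_V.
\]
As $E_V\simeq2E_V$, the manifold $W$ absorbs $E_V$, and hence every
manifold lying over $V$.

Let $U'$ be the union of $U$ and these finitely many sets $V$. By
Lemma~\ref{le:clopen}, $E_{U'}$ is a finite sum of manifolds absorbed by
$W$. But $\dim(Y\setminus U')<\dim F$, contrary to the choice of $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fib}]
In both the Nash and the topological case we may assume that $W$ is a
manifold. If no fibre is compact, Lemmas~\ref{le:absorb}
and~\ref{le:ends} give $W\simeq W+E\simeq E$. The same applies to
$Y\times K^d$.

If $f$ is proper and surjective, $W$ is clopen in $I$. By
Lemma~\ref{le:select} it contains a family of balls with Nash centre and
radius, so $I$ is a summand of $W$. Apply Lemma~\ref{le:proper} to the
complement, and reduce $n$ by means of $qI\simeq I$. Finally
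$R^*\simeq R^*+R$ by Lemma~\ref{le:double}. Passing to one-point
compactifications shows that $R$ is homeomorphic to $2R$. So every
$nR^d$ is homeomorphic to $R^d$.
\end{proof}

\section{Tubes}\label{se:tube}

Throughout this section $X\subseteq R^m$, the map $f:X\to Y$ is locally
proper, and $Z$ is a non-empty closed subset of $X$. We assume that
$W=X\setminus Z$ is fibrewise dense and is a submersion of relative
dimension $d$. The fibres of $Z$ then have dimension less than $d$.

A {\bf sheet} of $Z$ is a non-empty open subset $P$ of $Z$, together
with a continuous map $g:X\to K^k$, such that $(f,g)$ embeds $P$ in
$Y\times K^k$ and every $g(P_y)$ is open in $K^k$. Necessarily $k<d$.

\begin{lemma}\label{le:sheets}
Outside a closed subset of smaller dimension, $Z$ is a finite disjoint
union of sheets.
\end{lemma}

\begin{proof}
Partition $Z$ into sets $P$ whose non-empty fibres have a common
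dimension $k$ and are mapped injectively to $K^k$ by one coordinate
projection $g$. In each $P$ mark the points $z$ of three kinds: those
adherent to $Z\setminus P$, those for which $g(z)$ is not interior to
$g(P_{f(z)})$, and those at whose image the inverse of $(f,g)_{|P}$ is
discontinuous. The marked points form a set of dimension less than
$\dim Z$. Remove its closure.
\end{proof}

\begin{lemma}\label{le:closure}
For $A\subseteq K^k\times K^m$, the set of $u\in K^k$ such that
$(\overline A)_u\neq\overline{A_u}$ has dimension less than $k$.
\end{lemma}

\begin{proof}
Otherwise it contains a non-empty open set. On a smaller one, Skolem
functions give a continuous $x(u)\in(\overline A)_u$ and a fixed radius
such that the ball of that radius around $x(u)$ misses $A_u$. Then
$(u,x(u))$ has a neighbourhood disjoint from $A$, which is absurd.
\end{proof}

\begin{lemma}[Tube]\label{le:tube}
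Let $(P,g)$ be a sheet of $Z$. Put $r=(f,g)$ and $e=d-k$. There exist an
open subset $P_1$ of $P$ with $\dim(P\setminus P_1)<\dim P$, an open set
$V\subseteq Y\times K^k$, and a homeomorphism $\theta$ over $Y$ from
$V\times R^e$ onto an open subset $N$ of $X$, such that
\[
 N\cap Z=P_1\qquad\text{and}\qquad
 \theta(r(z),0)=z\ \text{ for all }z\in P_1.
\]
If $Y$ is a point and $W$ is a Nash manifold, we can require that
$V=r(P_1)$ and that $\theta$ be a Nash diffeomorphism off
$V\times\{0\}$.
\end{lemma}

The conclusion persists, apart from the bound on dimension, for any
smaller open set $P_1$: remove from $V$ the closed set of those $u$ for
which $\theta(u,0)\in Z\setminus P_1$.

\begin{proof}
Replace $X$ by its open subset $W\cup P$, so that $Z=P$. We may remove
from $X$ any closed subset of $Z$ of smaller dimension.

\medskip\noindent\emph{Step 1: making $r$ a submersion off $Z$.}
Identify $W$ with an open subset of $Y\times R^d$. Apply
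Lemma~\ref{le:etale} to $g_{|W}$ with $\varepsilon(x)=\dist(x,Z)$, the
distance being taken in $X$. Leave $g$ unchanged on $Z$. The new $g$ is
continuous on $X$, and $r:W\to Y\times K^k$ is now a submersion of
relative dimension $e\geq1$.

\medskip\noindent\emph{Step 2: density in the fibres of $r$.}
Fix $y$ and let $A=\{(g(x),x):x\in W_y\}$. Its closure contains
$(g(z),z)$ for every $z\in Z_y$, and $g$ is injective on $Z_y$. By
Lemma~\ref{le:closure}, the points $z\in Z_y$ which are not adherent to
$W\cap r^{-1}(r(z))$ form a set of dimension less than $k$. Every
non-empty $Z_y$ has dimension $k$. So as $y$ varies these points form a
set of dimension less than $\dim Z$, and we remove its closure. After a
further removal we may assume that $C=r(Z)$ is closed in some open
subset $V_0$ of $Y\times K^k$. If $Y$ is a point, $C$ is open and we
take $V_0=C$.

\medskip\noindent\emph{Step 3: a proper neighbourhood.}
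The graph $G$ of $r$ over $V_0$ is locally closed in $R^m\times V_0$.
The graph of $r_{|Z}$ is closed there, since $r_{|Z}$ is a homeomorphism
onto $C$. By Lemma~\ref{le:clopen} some clopen subset of $R^m\times V_0$
contains the latter graph and misses $\overline G\setminus G$. Its trace
on $G$ defines an open neighbourhood $N$ of $Z$ which is proper over
$V_0$. The set $V=r(N\setminus Z)$ is open by Step~1 and contains $C$ by
Step~2. So $r:N\to V$ is proper and surjective. We write $N_u$ for its
fibres.

\medskip\noindent\emph{Step 4: a section through $Z$.}
For $u\in V\setminus C$ let $\eta(u)$ be the minimum of $\dist(x,Z)$ on
the compact set $N_u\subseteq W$. Since $r$ is proper and open over
$V\setminus C$, the function $\eta$ is locally constant. The points
where the minimum is attained therefore form an open subset of $W$ which
maps onto $V\setminus C$. By Lemma~\ref{le:select} it contains the image
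of a continuous section $s$. Extend $s$ to $V$ by $(r_{|Z})^{-1}$ on
$C$.

We check continuity at a point $u=r(z)$ of $C$. Let $u_n\to u$ with
$u_n\notin C$. Then $\eta(u_n)\to0$, because $z$ is adherent to
$W\cap N_u$ and $r$ is open on $W$. So every limit point of $s(u_n)$
lies in $Z\cap N_u=\{z\}$. By properness $s(u_n)\to z$.

\medskip\noindent\emph{Step 5: conclusion.}
The submersion $N\setminus s(V)\to V$ has no compact fibre. Over $C$
this is Step~2, and elsewhere it holds because $e\geq1$. By
Theorem~\ref{th:fib} there is a homeomorphism
\[
 \theta:V\times(R^e\setminus\{0\})\to N\setminus s(V)
\]
over $V$, and it is a Nash diffeomorphism in the Nash case. Put
$\theta(u,0)=s(u)$. If a sequence off the zero section tends to $(u,0)$,
its image has no limit point outside $s(V)$. As $N$ is proper over $V$,
that image tends to $s(u)$. So $\theta$ is continuous, and the same
argument applies to its inverse.
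\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rem}]
Let $W$ be the given open set. We argue by induction on the dimension of
its complement $Z$, which we may assume non-empty. Apply
Lemma~\ref{le:tube} to each of the sheets of Lemma~\ref{le:sheets}.
Every resulting $N$ is homeomorphic over $Y$ to an open subset of
$Y\times K^d$. The union of $W$ and these sets is therefore a
submersion, and its complement has smaller dimension than $Z$.
\end{proof}

\section{Extension}\label{se:ext}

It remains to prove Theorem~\ref{th:ext}. We match thin tubes around a
sheet of $Z$ and around its image, remove them, and continue with what
is left.

\begin{proof}[Proof of Theorem~\ref{th:ext}]
We may assume that $X$ and $X'$ lie in some $R^m$. Let $f$ and $f'$ be
their maps to $Y$. We argue by induction on $\dim Z$, and then on the
least number of sheets needed in Lemma~\ref{le:sheets}.

If $Z=\emptyset$, both $X$ and $X'$ are homeomorphic over $Y$ to
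$Y\times R^d$ by Theorem~\ref{th:fib}. For the Nash assertion the
initial case is instead that of a single point $Z$. The complements are
then non-compact, hence Nash diffeomorphic by Theorem~\ref{th:fib}, and
$X$ and $X'$ are their one-point compactifications.

\medskip\noindent\emph{Extension near a sheet.}
Let $(P,g)$ be one of the sheets, and $r=(f,g)$. By the Retraction
Theorem, $g\circ h^{-1}$ extends to a continuous map $g'$ on $X'$. Then
$(h(P),g')$ is a sheet of $Z'$. Apply Lemma~\ref{le:tube} on both sides
and shrink the resulting sets. We obtain an open subset $P_1$ of $P$
whose complement in $P$ has smaller dimension, and tubes $\theta$ and
$\theta'$ with the same domain $V\times R^e$. They meet $Z$ and $Z'$
exactly in $P_1$ and $h(P_1)$, and
\[
 \theta(r(z),0)=z,\qquad\theta'(r(z),0)=h(z)\qquad(z\in P_1).
\]
Put $Z_1=Z\setminus P_1$ and $Z_1'=h(Z_1)$. In the Nash case we ensure
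that $Z_1\neq\emptyset$. This is automatic if $Z$ is finite, because its
sheets are then points. Otherwise we remove a point from $P_1$.

The map $H=\theta'\circ\theta^{-1}$ extends $h_{|P_1}$ to a
homeomorphism over $Y$ between open subsets of $X\setminus Z_1$ and
$X'\setminus Z_1'$.

\medskip\noindent\emph{Thinning the tubes.}
For $u\in V$ let $\rho(u)\leq1$ be the largest radius such that
$\|w\|\leq\rho(u)$ implies
\[
 \|\theta(u,w)-\theta(u,0)\|<\dist(\theta(u,0),Z_1),
\]
and likewise for $\theta'$ and $Z_1'$. By continuity, $\rho$ is locally
bounded away from $0$. Let $G$ be the set of points $x=\theta(u,w)$ with
$\|w\|<\rho(u)$ for which some $z\in P_1$ satisfies
\begin{equation}\label{eq:control}
 \|x-z\|<\dist(z,Z_1)\quad\text{and}\quad
 \|H(x)-h(z)\|<\dist(h(z),Z_1').
\end{equation}
The interior of $G$ contains $P_1$, which is closed in $X\setminus Z_1$.
By Lemma~\ref{le:clopen}, choose $N_0$ clopen in $X\setminus Z_1$ with
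$P_1\subseteq N_0\subseteq G$. Then choose $N'$ clopen in
$X'\setminus Z_1'$ with $h(P_1)\subseteq N'\subseteq H(N_0)$. The set
$N=H^{-1}(N')$ is clopen in $N_0$, hence in $X\setminus Z_1$.

The maps $H$ and $h$ together form a homeomorphism
$N\cup Z_1\to N'\cup Z_1'$. Indeed let $x_n\in N$ tend to $z\in Z_1$,
and let $z_n$ correspond to $x_n$ in (\ref{eq:control}). Then
$\dist(z_n,Z_1)=\dist(x_n,Z_1)\to0$. So $z_n\to z$ and $h(z_n)\to h(z)$,
and the second inequality gives $H(x_n)\to h(z)$. The argument for the
inverse is symmetric.

\medskip\noindent\emph{What is left.}
For $x=\theta(u,w)$ in $N$, choose $w^+$ of norm $\rho(u)$ and put
$x^+=\theta(u,w^+)$. This point lies outside $N\cup Z$, in the same
fibre of $f$ as $x$, and $\|x^+-x\|<\dist(x,Z_1)$. It follows that
$X\setminus N$ still maps onto $Y$. It also follows that every point of
$Z_1$ is a limit, within its fibre, of points of $X\setminus(N\cup Z)$.
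This last set is open in $X\setminus Z$, so it is a submersion. The same
statements hold in $X'$.

Thus $X\setminus N$ and $X'\setminus N'$, with their closed subsets
$Z_1$ and $Z_1'$, satisfy the hypotheses of the theorem. The set $Z_1$
has smaller dimension than $Z$, or needs fewer sheets. By induction
$h_{|Z_1}$ extends to a homeomorphism $X\setminus N\to X'\setminus N'$
over $Y$. The closed sets $X\setminus N$ and $N\cup Z_1$ cover $X$ and
meet in $Z_1$, and likewise in $X'$. So the two homeomorphisms glue to
an extension of $h$. In the Nash case both are Nash diffeomorphisms on
complementary clopen subsets of $X\setminus Z$, so the extension is one
on $X\setminus Z$.
\end{proof}

\end{document}
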